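\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{example}[teor]{Example}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\kb{\overline{k}}
\def\J{\mathcal{J}}
\DeclareMathOperator{\Res}{Res}

\title{Rank jumps from four to nine on rational elliptic surfaces\\ with a nonreduced fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a rational elliptic surface over a number field, with exactly one nonreduced fiber. We show that, after a field extension of absolutely bounded degree, the Mordell--Weil rank jumps by at least $4$ on a set of fibers that is not thin. The jump is at least $5$, $7$ or $9$ if the nonreduced fiber has type IV$^*$, III$^*$ or II$^*$. Without extending the field, we obtain jumps of $4$ for general split surfaces with a fiber I$_0^*$, and jumps of $5$ for all non-isotrivial surfaces with a fiber II$^*$.

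\medskip\noindent\textbf{Keywords:} Elliptic surfaces, rank jumps, thin sets, conic bundles.
\end{abstract}

\section{Introduction}
Let $\pi:X\to\P^1$ be a geometrically rational, relatively minimal elliptic surface over a number field $k$. We write $E$ for its generic fiber, $r$ for the rank of $E(k(t))$ and $r_t$ for the rank of the fiber above $t\in\P^1(k)$. By Silverman's theorem \cite{Sil}, $r_t\geq r$ with finitely many exceptions. We ask for which $n$ the set
$$\J_n:=\{t\in\P^1(k)\mid r_t\geq r+n\}$$
is not thin.

The geometric approach goes back to N\'eron \cite{Ner}, who gained three sections by a base change to an elliptic curve. A single base change only gives a thin set. Salgado \cite{Sal} let the base change vary in a conic bundle. Loughran and Salgado \cite{LS} then proved that $\J_2$ is not thin if $X$ has a conic bundle over $k$ and at most one nonreduced fiber. Costa and Salgado (\cite{CS}, \cite[Ch.~5]{Cos}) proved that $\J_3$ is not thin if $X$ has a unique nonreduced fiber and a conic bundle over $k$ ramified at it (an \textit{RNRF-conic bundle}). We know of no larger jump in the literature for this class of surfaces, even after extending $k$; see \cite{Des} for recent explicit work. Our main result raises the bound for every surface in the class.

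\begin{teor}\label{main}
Assume that $\pi$ has exactly one nonreduced fiber $F_\infty$, and define $n$ by
$$\begin{array}{c|cccc}
F_\infty & \mathrm{I}_m^*\ (0\leq m\leq 4) & \mathrm{IV}^* & \mathrm{III}^* & \mathrm{II}^*\\ \hline
n & 4 & 5 & 7 & 9
\end{array}$$
After replacing $k$ by a suitable extension, whose degree is bounded by an absolute constant, the set $\J_n$ is not thin.
\end{teor}

The extension may be chosen so that $r$ is the geometric generic rank. In two situations we exceed $3$ with no extension at all.

\begin{teor}\label{ground}
Let $k$ be any number field.
\begin{enumerate}[a)]
\item Let $g=(M-r_1)(M-r_2)(M-r_3)$ and $h=\eta M^2+h_1M+h_0$, with $(r_1,r_2,r_3,\eta,h_1,h_0)\in\A^6(k)$ outside a certain proper closed subset. Then $\J_4$ is not thin for the surface
\begin{equation}\label{quartic}
y^2=h(M)^2+(t+M-\eta^2M)\,g(M).
\end{equation}
\item If $X$ is non-isotrivial with a fiber $\mathrm{II}^*$, that is, $X$ is $y^2=x^3+ax+t$ with $a\in k^\times$, then $\J_5$ is not thin.
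\end{enumerate}
\end{teor}

Every surface whose only reducible fiber is I$_0^*$ and which is \textit{split} (all sections and fiber components are defined over $k$) has an equation (\ref{quartic}) with parameters in $k$. We have not been able to remove the extension from Theorem~\ref{main} in general, and we do not claim that the values of $n$ are optimal.

A fiber product of four general conics from an RNRF-conic bundle has genus $5$, so one cannot simply add a fourth base change to the argument of \cite{CS}. We construct instead families of covers of genus at most $1$ on which several points become rational at once. The identities in Sections~\ref{sec:IV}, \ref{sec:III} and \ref{sec:ground} are in the spirit of Mestre \cite{Mes}.

Section~\ref{sec:pre} contains the criteria for independence and for non-thinness, and Section~\ref{sec:normal} fixes equations for $X$. Theorem~\ref{main} is proven in Sections~\ref{sec:four} and \ref{sec:more}, and Theorem~\ref{ground} in Section~\ref{sec:ground}. We end with examples.

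\section{Preliminaries}\label{sec:pre}
We refer to \cite{SS} for Tate's algorithm, the Shioda--Tate formula and the height pairing. A subset of $\P^1(k)$ is \textit{thin} if, up to a finite set, it lies in finitely many sets $\psi(Y(k))$, where $\psi:Y\to\P^1$ has degree at least $2$ and $Y$ is a geometrically integral curve. We use three arithmetic results.
\begin{itemize}
\item (Faltings \cite{Fal}) A curve of genus at least $2$ has finitely many $k$-points.
\item (Silverman \cite[Thm.~C]{Sil}) For a nonconstant elliptic surface over a curve $Z$, specialization of sections is injective at all but finitely many points of $Z(k)$.
\item (Merel \cite{Mer}) The order of a $k$-rational torsion point on an elliptic curve is bounded in terms of $k$. Hence a non-torsion section of a family of elliptic curves is non-torsion at all $k$-points of the base outside a proper closed subset.
\end{itemize}
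In characteristic zero, a nonzero section which vanishes on a smooth fiber is non-torsion. We write $\equiv$ for equality up to a nonzero square, and $\omega$ for a primitive cube root of unity.

\medskip\noindent\textbf{Convention.} In proving Theorem~\ref{main} we \textit{enlarge} $k$ a bounded number of times, in the following ways.
\begin{enumerate}[i)]
\item We make the sections and fiber components of a rational elliptic surface rational, or adjoin roots of polynomials of bounded degree. In particular, we ignore constant factors in square classes.
\item We give infinitely many points to a curve of genus at most $1$ which has bounded degree over $\P^1$. Recall that an elliptic curve has positive rank over some quadratic extension.
\item We give a point to an explicit conic over the function field of such a curve, by Tsen's theorem.
\end{enumerate}
Each of these extensions has absolutely bounded degree. For iii), note that Tsen's proof solves a bounded number of quadratic equations in a bounded number of unknowns.

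\subsection{Independence of points}
Let $y^2=F(M)$ be a model of $E$, where $F\in k(t)[M]$ has degree $3$ or $4$. For $M$ in an extension of $k(t)$, let $\langle M\rangle\in E$ be the class of the divisor $(M,\sqrt{F(M)})-(M,-\sqrt{F(M)})$. It is defined up to sign.

\begin{lemma}\label{indep}
Let $L\supset\kb(t)$ be a field and let $M_1,\dots,M_n\in L$ be transcendental over $\kb(t)$. Assume that the $F(M_j)$ have distinct nontrivial classes in $L^\times/L^{\times2}$. Then the $\langle M_j\rangle$ are independent modulo $E(L)$.

The same holds if some classes are shared by two of the $M_j$, provided that each such pair is swapped by an involution of $L/\kb(t)$ which changes the sign of a representative $\delta$ of its class.
\end{lemma}
\begin{proof}
If $\langle M\rangle$ is torsion, then $M$ is algebraic over $\kb(t)$. So the points are non-torsion. The Galois group of $L$ acts on them through the nontrivial characters given by their classes, and distinct characters give independent subgroups. For a pair $M,M'$, extend the involution to $\rho:\sqrt\delta\mapsto i\sqrt\delta$. Then $\rho\langle M\rangle=\pm\langle M'\rangle$ and $\rho^2\langle M\rangle=-\langle M\rangle$, so these two points are independent.
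\end{proof}

\subsection{Families of base changes}
\begin{defi}
Let $B$ be a geometrically integral $k$-variety. A \textit{family} over $B$ is a smooth, projective, geometrically integral curve $Z$ over $k(B)$ with a nonconstant map $t:Z\to\P^1$. It is \textit{moving} if no finite branch point of $t$ belongs to $\kb$. It has \textit{gain} $n$ if $E$ has $n$ points over the function field of $Z$ which are independent modulo $E(\kb(t))$.
\end{defi}

Part a) of the next result follows the method of \cite{LS}. Part b) uses a second genus $1$ fibration, as in \cite{LS,PS}.

\begin{prop}\label{crit}
Assume that $X$ has a singular fiber above $\A^1$, and let $Z$ be a moving family over $B$ with gain $n\geq1$.
\begin{enumerate}[a)]
\item If $Z$ has genus at most $1$ and the $b\in B(k)$ with $Z_b(k)$ infinite are dense in $B$, then $\J_n$ is not thin.
\item Assume that $B(k)$ is dense and $Z\simeq\P^1_{k(B)}$. Assume also that $X\times_{\P^1}Z$ has a rational map to $\P^1$ over $k(B)$ whose generic fiber is a double cover of $Z$ with four branch points, none of them algebraic over $k(B)$. Then $\J_{n+1}$ is not thin.
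\end{enumerate}
\end{prop}
\begin{proof}
a) Since $Z$ is moving, the pull-back of $X$ to $Z$ has a singular fiber. Its height pairing is therefore positive-definite modulo torsion. This pairing is given by intersection numbers, which are constant over a dense open subset of $B$. Hence $E(k(Z_b))$ has rank at least $r+n$ for general $b$.

Let $\psi_j:Y_j\to\P^1$ be finitely many covers of degree at least $2$. Each has a finite branch point. Choose a general $b$ with $Z_b(k)$ infinite, so that $Z_b$ is unramified above these points and above the finite singular values of $\pi$. If $Z_b$ has genus $0$, replace it by a double cover which is an elliptic curve of positive rank, with branch points in general position. Every component of the normalization of $Z_b\times_{\P^1}Y_j$ is now a ramified cover of a genus $1$ curve, so it has genus at least $2$. By Faltings, only finitely many points of $Z_b(k)$ map into $\bigcup_j\psi_j(Y_j(k))$. By Silverman, all but finitely many map into $\J_n$.

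b) The generic fiber $Z'$ of the given map is a moving family of genus $1$ over $B\times\P^1$. Its tautological point on $E$ is not algebraic over the function field of $Z$, so $Z'$ has gain $n+1$.

For general $b\in B(k)$, the surface $X\times_{\P^1}Z_b$ has infinitely many sections over $Z_b\simeq\P^1$, so its $k$-points are dense. Let $\iota$ be the involution of $Z'$ over $Z$. The map $P\mapsto[P-\iota P]$ from $Z'$ to its Jacobian is nonconstant. By Merel, this class is non-torsion for all $k$-points $P$ of the surface outside a proper closed subset. The curve of $Z'$ through such a point has infinitely many $k$-points, and a) applies.
\end{proof}

\section{Nonreduced fibers}\label{sec:normal}
From now on $F_\infty$ is the unique nonreduced fiber, placed at $t=\infty$. Its Euler number is at most $10$, so there is another singular fiber. By Tate's algorithm, $X$ has an equation $y^2=f(x,t)$, where $f$ has total degree $3$ and is monic of degree $3$ in $x$. The fiber $F_\infty$ has type I$_m^*$ exactly when the cubic part of $f$ is not a cube. In the other cases, affine changes of $x$ and $t$ give
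\begin{align*}
\mathrm{IV}^*:&\quad y^2=(t+\alpha x/2)^2+f_0(x),\quad f_0\text{ a monic cubic},\\
\mathrm{III}^*:&\quad y^2=x^3+cx^2+tx+b,\\
\mathrm{II}^*:&\quad y^2=x^3+ax+t,
\end{align*}
where only the first requires enlarging $k$. For type I$_m^*$ we need three models. An isogeny over $k(t)$ changes neither $r$ nor $r_t$.

\begin{lemma}\label{models}
Let $F_\infty$ have type $\mathrm I_m^*$. After enlarging $k$ and replacing $E$ by an isogenous curve, $X$ has one of the following equations:
\begin{enumerate}[i)]
\item equation (\ref{quartic}), where $g$ is a monic cubic and $h$ is a quadratic with leading coefficient $\eta\neq0$, prime to $g$;
\item $y^2=(x+t)q(x)+l(x)$, where $q$ is a monic quadratic and $l$ has degree at most $1$ and is prime to $q$;
\item $y^2=x\,g(x,t)+f_2(x,t)$, where $g,f_2$ are coprime binary quadratic forms and $g(1,0)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
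\textit{Case 1: $m\leq1$ and $F_\infty$ is the only reducible fiber.} The Mordell--Weil lattice is $D_4^*$ or $A_3^*$, with narrow lattice $D_4$ or $A_3$ \cite{OS}. Take $P$ of height $2$ in the narrow lattice, and let $\Theta_0$ be the identity component of $F_\infty$. The chain $D=O+\Theta_0+P$ is a fiber of a conic bundle $M:X\to\P^1$ \cite[Ch.~3]{Cos}, say above $M=\infty$.

The map $(M,t):X\to\P^1\times\P^1$ has degree $2$ and contracts only $(-2)$-curves. Since $-K_X$ is a fiber of $\pi$, the branch curve has degree $4$ in $M$ and $2$ in $t$. It contains the line $t=\infty$, because $D$ meets a double component of $F_\infty$. Thus $X$ is $y^2=f(M)+tg(M)$, with $f,g$ of degree at most $4$. The preimage of $M=\infty$ contains two distinct sections, so $\deg f=4$ and $\deg g\leq3$.

A common root of $f$ and $g$ would give a conic containing a section $S$ with multiplicity $2$. Then $P=2S$ and $S$ would have height $1/2$, which occurs in neither $D_4^*$ nor $A_3^*$. So $f$ and $g$ are coprime.

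View $g$ as a binary quartic. A root of multiplicity $e$ gives a singularity $A_{2e-1}$ of the double cover. Since $F_\infty$ has at most $6$ components, there are at least three distinct roots. The root $M=\infty$ is simple, as only $\Theta_0$ is contracted there. So $g$ is a cubic with a simple root. Rescale $y$ and $t$ to make $f$ and $g$ monic.

Choose $h$ of degree at most $2$ with $h^2=f$ modulo $g$. Changing the sign of $h$ at a simple root of $g$ changes its coefficient $\eta$ of $M^2$, so we may take $\eta\neq0$. A translation of $t$ gives i). If $m=0$ and $X$ is split, then the roots $r_j$ of $g$ are rational and the $f(r_j)$ are squares, so no extension is needed.

\textit{Case 2: we are not in Case 1, and $f(x,t)$ is irreducible over $\kb$.} If $m\geq2$, normalize the cubic part of $f$ to $x^2(x+t)$. By Tate's algorithm there is no term $t^2$, and we get ii). If $m\leq1$, the second reducible fiber gives an affine singular point of the curve $f=0$. Move it to the origin, and make $x$ divide the cubic part of $f$. This gives iii). In both cases, coprimality follows from irreducibility.

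\textit{Case 3: $f$ is reducible.} Write $f=x(x^2+a(t)x+b(t))$. If $\deg b=2$ and the quadratic factor is irreducible, then moving a root of $b$ to $t=0$ gives iii). Otherwise we use the $2$-isogeny to $y^2=x(x^2-2ax+a^2-4b)$, whose quadratic factor has discriminant $16b$.

Suppose first that $f=x(x-l_1(t))(x-l_2(t))$. The three lines are not all parallel. They have no common affine point either, as this would give a second nonreduced fiber. We may therefore choose the line called $x=0$ so that $\deg(l_1-l_2)=1$, and then $l_1l_2$ is not a square. The isogenous curve has the required form.

It remains to treat $\deg b\leq1$, in which case $\deg a=1$. The isogenous curve has the required form if $\deg b=1$. If $b$ is constant, its cubic is a product of three lines, a case just treated.
\end{proof}

\section{Rank jump four times}\label{sec:four}
The two propositions of this section, together with Lemma~\ref{models}, prove Theorem~\ref{main} for type I$_m^*$.

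We start with model i), for which we find three conics whose fiber product also covers a genus $1$ bisection. Let $F(M)$ be the right-hand side of (\ref{quartic}), and put
$$G_b(M):=h(M)^2+(b-\eta^2M)g(M).$$
This is a cubic in $M$, and $F(M)=G_b(M)+(t+M-b)g(M)$. Let $\Gamma$ be the curve of ordered pairs $(M_1,M_2)$ of distinct roots of the same $G_b$. It is the residual to the diagonal in the fiber square of the degree $3$ map $b=-G_0/g$. So it has bidegree $(2,2)$, and its components have genus at most $1$.

\begin{prop}\label{smooth}
In model i), if a geometrically integral component $B$ of $\Gamma$ has infinitely many $k$-points, then $\J_4$ is not thin. In particular, this holds after enlarging $k$.
\end{prop}
\begin{proof}
The three roots $M_j$ of $G_b$ lie in $k(B)$. With $t_j:=b-M_j$ we have
$$F(M_j)=g(M_j)(t-t_j),\qquad F(b-t)=G_b(b-t)=-\Lambda\prod_{j=1}^3(t-t_j),$$
where $\Lambda$ is the leading coefficient of $G_b$. Let $Z$ be the genus $1$ family $z_j^2=F(M_j)$, $j=1,2,3$. It is moving, since $t_j=-G_0(M_j)/g(M_j)-M_j$ is a nonconstant function of $M_j$.

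At $t=b-b/\eta^2$ we find
$$F(M_j)=\big(h(M_j)/\eta\big)^2,\qquad F(b-t)=h(b/\eta^2)^2.$$
This has two consequences. First, $Z$ has a $k(B)$-point. Second, $F(b-t)\prod_jF(M_j)$ is a square in $k(B)(t)$, because it is a square up to a factor in $k(B)$ and takes a nonzero square value. Thus $\langle M_1\rangle,\langle M_2\rangle,\langle M_3\rangle,\langle b-t\rangle$ are rational over $Z$. By Lemma~\ref{indep}, the gain is $4$.

Moreover $Z$ covers the curve $y^2=G_b(N)$, with $N=b-t$, so the two are isogenous. In the coordinates $(\Lambda N,\Lambda y)$, the latter curve has Weierstrass coefficients $a_2,a_4,a_6$ of degrees at most $1,2,3$ in $b$. Divide these coordinates by $(b^2,b^3)$ and reduce at $b=\infty$. The curve becomes a cuspidal cubic, and the point with $N=b/\eta^2$ becomes a nonzero point of its additive group. So this point is non-torsion. By Merel, $Z$ has infinitely many $k$-points above all but finitely many points of $B(k)$. We conclude by Proposition~\ref{crit} a).
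\end{proof}

For the other two models we find three conics whose compositum is still rational.

\begin{prop}
In models ii) and iii), $\J_4$ is not thin after enlarging $k$.
\end{prop}
\begin{proof}
Write $F(x)$ for the right-hand side, and let $\xi$ be a parameter.

In ii), let $x_1,x_2$ be the roots of $\xi q+l$ and put $t_j=\xi-x_j$. Then
$$F(x_j)=q(x_j)(t-t_j),\qquad F(\xi-t)=\xi(t-t_1)(t-t_2).$$
Since $q(x_1)q(x_2)\equiv\Res(q,l)$, the product of these three values is $\equiv\xi$.

In iii), write $\xi g(1,\tau)+f_2(1,\tau)=\kappa(\tau-\tau_1)(\tau-\tau_2)$ and put $t_j=\xi\tau_j$. Then
$$F(t/\tau_j)=t^2\tau_j^{-3}g(1,\tau_j)(t-t_j),\qquad F(\xi)=\kappa(t-t_1)(t-t_2).$$
Here $g(1,\tau_1)g(1,\tau_2)\equiv\Res(g,f_2)$ and $\kappa\tau_1\tau_2=\xi+f_2(1,0)$. So the product of the three values is $\equiv\xi+f_2(1,0)$.

In both cases $\xi$ is a function of degree $2$ of $x_1$, respectively $\tau_1$. Making the product a square thus defines a curve $B$ of genus at most $1$, and we may assume that $B(k)$ is infinite. Let $Z$ be the family over $B$ obtained by adjoining the square roots of the first two values. It has genus $0$ and, by Lemma~\ref{indep}, gain $3$. It is moving: otherwise $f(x,t)$ would vanish on a line $t=\text{const}$, whereas it is monic in $x$. By Tsen we may assume that $Z\simeq\P^1_{k(B)}$.

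The curves $x=\mu$ in ii), and $x=\mu t$ in iii), are double covers of the $t$-line branched at $\infty$ and at a point which varies with $\mu$. The map $Z\to\P^1$ has degree $4$, with ramification index $2$ above $\infty$. So the pull-backs of these curves to $Z$ have four branch points, all varying with $\mu$. Proposition~\ref{crit} b) applies.
\end{proof}

\section{Rank jump five, seven and nine times}\label{sec:more}
We complete the proof of Theorem~\ref{main}, one fiber type at a time. The three surfaces $y^2=x^3+t^2$, $y^2=x^3+tx$ and $y^2=x^3+t$ are left to Subsection~\ref{sec:iso}.

\subsection{Type IV$^*$}\label{sec:IV}
Translate $x$ and $t$ so that two roots of $f_0$ are opposite, and write $f_0=(x^2-4\epsilon)(x+\gamma-\alpha^2/4)$. By the classical formula for the Jacobian of a quartic, $E$ has the model
$$y^2=F(M):=M^4+\alpha M^3+\gamma M^2+tM+\epsilon.$$
The three choices of a pair of roots give three values of $\gamma-\alpha^2/4$, whose sum is zero. So we can arrange that $\gamma\neq\alpha^2/3$, unless $X$ is $y^2=x^3+t^2$. Then the equations
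$$d_1+d_2+d_3=-\alpha,\qquad d_1d_2+d_1d_3+d_2d_3=z^2+\gamma$$
define a quadric surface with smooth projective closure $Q$. On $Q$ put $Y=d_1d_2d_3$, $W=z^4+\gamma z^2+\epsilon$ and
$$t=-Y-\alpha z^2-\frac{W^2}{4z^2Y}.$$
A comparison of coefficients gives
$$M\,F(M)=(M^2-z^2)\prod_{j=1}^3(M-d_j)-\frac{(WM-2z^2Y)^2}{4z^2Y}.$$
Hence $F(M)\equiv YM$ for $M=\pm z,d_1,d_2,d_3$.

The function $t$ is nonconstant on the general level curves of $z$ and of $d_j$, since it has poles where $Y=0$. The classes $zY,d_2d_3,d_1d_3,d_1d_2$ are distinct and nontrivial. By Lemma~\ref{indep}, with the involution $z\mapsto-z$, the five points are independent modulo $E(\kb(t))$.

They become rational on the cover $V\to Q$ obtained by adjoining the three square roots $\sqrt{d_j/z}$. This cover is branched along the four plane sections $z=0$ and $d_j=0$, no two of which share a component. Each ruling of $Q$ therefore gives a genus $1$ fibration on $V$. Let $Z$ be the family given by the second ruling. It has gain $5$, and we check the other hypotheses of Proposition~\ref{crit} a).

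\textit{The family is moving.} The function $t$ has poles along $d_j=0$. Along the smooth conic $z=0$, it has a pole if $\epsilon\neq0$ and equals the nonconstant function $-Y$ if $\epsilon=0$. It remains to show that the zero divisor of $t-t_0$ on $Q$ is reduced for every $t_0\in\kb$.

At infinity, $t$ has leading term $-(4Y^2+z^6)/(4Y)$. This is nonzero at the points $(d_1,d_2,d_3)=(1,1,-2)$, $z^2=-3$ and their permutations. So $t$ has a pole along the conic at infinity, and it is not a finite constant on any component of $d_j=d_{j'}$. Away from these curves, the map $(z,Y)$ to $\A^2$ is \'etale. The numerator of $t-t_0$ is quadratic in $Y$, with leading coefficient $4z^2$ and discriminant
$$16z^2\big(z^2(\alpha z^2+t_0)^2-W^2\big)\neq0.$$
So it has no multiple factor other than $z$, and the claim follows.

\textit{Rational points.} We use a ramified multisection, as in \cite{BT}. Let $Z_0\subset V$ lie above a general line of the first ruling, and enlarge $k$ so that $Z_0(k)$ is infinite. Let $\iota$ change the signs of all three square roots. For $P\in Z_0$, the class $[P-\iota P]$ lies on the Jacobian of the curve of $Z$ through $P$. It is nonzero for general $P$. It vanishes when $z(P)=0$, and the curve of $Z$ through such a point is smooth because $Z_0$ is general. So it is a non-torsion section over $Z_0$. By Merel, infinitely many curves of $Z$ have infinitely many $k$-points. Hence $\J_5$ is not thin.

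\subsection{Type III$^*$}\label{sec:III}
Let $F(x)=x^3+cx^2+tx+b$, with $(b,c)\neq(0,0)$.

\begin{lemma}\label{seven}
Let $e_1,\dots,e_4$ be the elementary symmetric functions of $d_1,\dots,d_4$. Assume that $e_1=c$ and $t=e_2-(b-e_3)^2/(4e_4)$. Then $-e_4xF(x)$ is a square at the four values $x=-d_j$, and at the three values obtained from $x=-b/(d_1d_2+d_3d_4)$ by permuting the indices.
\end{lemma}
\begin{proof}
Put $q_1=(x+d_1)(x+d_2)$, $q_2=(x+d_3)(x+d_4)$ and $A=2e_4+(e_3-b)x$. Then $-4e_4xF=A^2-4e_4q_1q_2$, which settles $x=-d_j$. If $(d_1d_2+d_3d_4)x=-b$, then $A=d_3d_4q_1+d_1d_2q_2$, and so $-4e_4xF=(d_3d_4q_1-d_1d_2q_2)^2$.
\end{proof}

We take $(d_j)=(z,-z,p,q)$ with $p+q=c$, so that
\begin{equation}\label{tIII}
t=pq-z^2+\frac{(b+cz^2)^2}{4pqz^2}.
\end{equation}

\textbf{The case $b\neq0$.} Lemma~\ref{seven} gives seven points:
$$\begin{array}{c|ccccc}
x & -p & -q & \pm z & \pm\dfrac{b}{z(p-q)} & \dfrac{b}{z^2-pq}\\[2mm] \hline
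\text{class of }F(x) & q & p & pqz & pqz(p-q) & pq(z^2-pq)
\end{array}$$
Letting $z$ or $pq$ tend to $0$ in (\ref{tIII}), we see that $t$ is nonconstant on the general level curves of each of these functions $x$. We apply Lemma~\ref{indep} to $L=\kb(p,z)$, using the involution $z\mapsto-z$ for the two pairs. If $c=0$, the first two classes coincide, and we also use $p\mapsto-p$. So the seven points are independent modulo $E(\kb(t))$.

Let $B$ be the cover of the $p$-line on which $p$, $q$ and $p-q$ are squares. It has genus $1$ if $c\neq0$ and genus $0$ if $c=0$, and we may assume that $B(k)$ is infinite. The genus $1$ family
$$Z:\quad v^2=u^4-pq,\qquad z=u^2$$
has gain $7$. Its finite branch points are the critical values $pq+b/p$ and $pq+b/q$ of (\ref{tIII}) as a function of $z^2$, and the value $(b+cpq)^2/(2pq)^2$ at $z^2=pq$. All three are nonconstant.

If $c\neq0$, then $Z$ has the $k(B)$-point given by
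$$u^2=2pq/c,\qquad v^2=-pq(p-q)^2/c^2.$$
Over $\kb$, each smooth curve of the family is isomorphic to $v^2=u^4-1$ by scaling; we take a point at infinity as the origin. By Merel, $u^4/(pq)$ takes only finitely many values at the $k$-rational torsion points of these curves. At our point it equals $4pq/c^2$, which is nonconstant. So the point is non-torsion above almost all points of $B(k)$.

If $c=0$, then each smooth curve of the family is $k$-isomorphic to $v^2=u^4+1$, which we may assume has infinitely many points. In both cases $\J_7$ is not thin, by Proposition~\ref{crit} a).

\textbf{The case $b=0$.} Scale so that $c=2$. Put $p,q=1\pm\sqrt{1-\lambda^2}$, so that $p,q=\frac12(\sqrt{1+\lambda}\pm\sqrt{1-\lambda})^2$. Then (\ref{tIII}) reads
$$t=\lambda^2-\sigma^2,\qquad \sigma:=iz\sqrt{1-\lambda^2}/\lambda.$$
As above, the four points with $x=-p,-q,\pm z$ are independent modulo $E(\kb(t))$. They are rational over $L=\kb(\sqrt{1+\lambda},\sqrt{1-\lambda},\sqrt z)$. With $\sigma_0:=-\lambda-4/(\lambda+3)$, we find two more:
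\begin{align*}
x&=\frac{2(\sigma-\lambda)}{1+\lambda}, & F(x)&=x^2\,\frac{(1-\lambda)(\lambda+3)}{2(1+\lambda)}\,(\sigma-\sigma_0),\\
x&=(\lambda+2)(\sigma+\lambda), & F(x)&=x^2\,\frac{(1+\lambda)(\lambda+3)}{\lambda+2}\,(\sigma-\sigma_0).
\end{align*}
Both abscissae are transcendental over $\kb(t)$, and the two classes are distinct and nontrivial in $L$. So all six points are independent.

Let $B$ be the genus $1$ curve on which $1+\lambda$, $1-\lambda$ and $2+\lambda$ are squares. Let $Z$ be the cover of the $\sigma$-line on which $z$ and $(\lambda+3)(\sigma-\sigma_0)$ are squares. This family has genus $0$ and gain $6$, and its finite branch points $\lambda^2$ and $\lambda^2-\sigma_0^2$ are nonconstant. We may assume that $B(k)$ is infinite and $Z\simeq\P^1_{k(B)}$.

On the curve $\sigma=\lambda+\mu x$ we have $F=x^2\big((1-\mu^2)x+2-2\lambda\mu\big)$. This defines a double cover of the $\sigma$-line branched at $\infty$ and at a point which varies with $\mu$. Its pull-back to $Z$ has four branch points, all varying with $\mu$. By Proposition~\ref{crit} b), $\J_7$ is not thin.

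\subsection{Type II$^*$}
If $a\neq0$, we may take $X$ to be $y^2=x^3-3x+t$. The base changes we use are among the K3 surfaces studied by Kuwata, who related their sections to lines on cubic surfaces \cite{Kuw,KK}. What we need is a genus $1$ parameter curve over which eight sections are rational while the coefficient of $x$ stays fixed.

Suppose that $u_0u_1u_2u_3=1$, and put
$$S,D=u_0^3\pm u_1^3,\qquad S',D'=u_2^3\pm u_3^3,\qquad t=\tfrac14(D^2+D'^2-2SS').$$
From $(U+U^{-1})^3-3(U+U^{-1})=U^3+U^{-3}$ we obtain the points
$$P=\Big(u_0u_1+u_2u_3,\ \frac{S-S'}2\Big),\qquad R^\pm_j=\Big(\omega^jU_\pm+\omega^{-j}U_\pm^{-1},\ \frac{D\pm D'}2\Big),$$
where $U_+=u_0u_2$, $U_-=u_0u_3$ and $j=0,1,2$. Now let
$$x_0=\sqrt[3]2\,(1+m)^2,\qquad x_1=-\sqrt[3]2\,(1-m)^2,\qquad x_2,x_3=\pm2(1+m^2)+i(1-m^2).$$
These polynomials satisfy
\begin{gather*}
x_0^3-x_1^3=x_2^3-x_3^3=4(m^6+15m^4+15m^2+1)=:\Delta,\\
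x_0x_1x_2x_3=\sqrt[3]4\,(1-m^2)^2(5m^4+6m^2+5).
\end{gather*}
So the curve $B:W^2=x_0x_1x_2x_3$ has genus $1$, and we may assume that $B(k)$ is infinite. Let $Z$ be the $u$-line over $k(B)$, with
$$(u_0,u_1,u_2,u_3)=\Big(ux_0,\ ux_1,\ \frac{x_2}{uW},\ \frac{x_3}{uW}\Big).$$
Then $D=\Delta u^3$ and $D'=\Delta(uW)^{-3}$, while $SS'$ and $U_\pm$ lie in $k(B)$. The functions $U_\pm$ have poles at $m=1$. The finite branch points of $t$ come from $D\pm D'=0$ and equal $-U_\pm^3-U_\pm^{-3}$, so $Z$ is moving.

\begin{lemma}
The family $Z$ has gain $8$.
\end{lemma}
\begin{proof}
Note that $E(\kb(t))=0$. The function $t$ is invariant under $\rho:u\mapsto-\omega u$ and $\tau:u\mapsto1/(uW)$.

For each sign, the three points $R_j^\pm$ are collinear. They are non-torsion because $U_\pm$ is transcendental over $\kb(t)$. The automorphism $U_\pm\mapsto\omega U_\pm$ of $\kb(U_\pm,D\pm D')$ fixes $t$ and permutes them cyclically, so they span a group of rank $2$. Since $\tau R_j^\pm=\pm R_j^\pm$, the two groups together have rank $4$. They are fixed by $\rho^2$.

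On the other hand, $P$ and $\tau P$ are killed by $1+\rho^2+\rho^4$, again by collinearity. It suffices to show that they are independent over $\Z[\rho^2]\simeq\Z[\omega]$. In the coordinates $(x/u^2,y/u^3)$, the curve has good reduction $y^2=x^3+\Delta^2/4$ at $u=\infty$, where $\rho^2$ acts by complex multiplication. The two points reduce to
$$\big(x_0x_1,\ (x_0^3+x_1^3)/2\big)\quad\text{and}\quad\big(x_2x_3,\ -(x_2^3+x_3^3)/2\big).$$
They define two nonconstant maps from the curve $\delta^3=\Delta(m)$ to $y^2=x^3+\frac14$, with ordinates $(x_0^3+x_1^3)/(2\Delta)$ and $-(x_2^3+x_3^3)/(2\Delta)$. At $m=0$, which is unramified, the first ordinate has nonzero derivative, while the second map is an even function of $m$. So the pull-backs of the invariant differential under the two maps are not proportional. This excludes a relation over $\Z[\omega]$.
\end{proof}

Put $s=u^2$. For all these points, $(sx,u^3y)$ is a $k(B)(s)$-point of
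$$y^2=x^3-3s^2x+s^3t.$$
Here $s^3t$ is a polynomial of degree $6$ in $s$. So this is a rational elliptic surface of rank $8$ over $k(B)$. Its fibers are therefore irreducible, and its whole Mordell--Weil lattice $E_8$ is defined over $k(B)$.

A section of height $4$ meets the zero section once, and their sum is a fiber of a conic bundle \cite[Ch.~3]{Cos}. Since all elliptic fibers are reduced, both branch points of the conics over the $s$-line vary \cite[\S4]{LS}. The pull-backs of the conics to $Z$ thus have four varying branch points. By Proposition~\ref{crit} b), $\J_9$ is not thin.

\subsection{The three twist families}\label{sec:iso}
For $y^2=x^3+t^2$, $y^2=x^3+tx$ and $y^2=x^3+t$, a standard base change suffices. The geometric generic rank is $0$. Take the genus $0$ family $t=w^{12}(s^{12}+1)$ over the $w$-line. It is moving, and the factor $w^{12}$ can be scaled away. For $d\mid12$, let $V_d$ be the Mordell--Weil group for $t=\sigma^d+1$, $\sigma=s^{12/d}$, tensored with $\Q$. Then $V_d\cap V_e=V_{\gcd(d,e)}$. The dimensions below follow from the Shioda--Tate formula on rational elliptic surfaces.

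For $y^2=x^3+t$, the spaces $V_2,V_4,V_6$ have dimensions $2,6,8$, so the gain is at least $12$. For $y^2=x^3+tx$, the spaces $V_3,V_4$ have dimension $4$, so the gain is at least $8$.

For $y^2=x^3+t^2$, the spaces $V_2,V_3$ have dimension $2$. Moreover $V_6$ contains $(-t/\sigma^2,it/\sigma^3)$, which meets the zero section at $\sigma=0$ and so is non-torsion. On the plane spanned by its conjugates, $\sigma\mapsto-\omega\sigma$ has eigenvalues of order $6$. These do not occur in $V_2+V_3$, so the gain is at least $6$.

Proposition~\ref{crit} a) now completes the proof of Theorem~\ref{main}.\qed

\section{Rank jumps over the ground field}\label{sec:ground}
In this section $k$ is never enlarged.

\begin{proof}[Proof of Theorem~\ref{ground} a)]
Let $U\subset\A^6$ be the open set where $\eta\neq0$, the polynomials $g,h$ are coprime and $\Gamma$ is smooth. We claim that $U$ meets the hyperplane $r_1=r_2$.

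Over $\kb$, take a rational function of degree $3$ with four simple branch points, one of them $\infty$, and with no pole at $M=\infty$. Its denominator $g$ has a double root and a simple root. Since $G_0=h^2$ modulo $g$, we can choose $h$ as in Lemma~\ref{models} so that this function is $-G_0/g$ up to an additive constant. Then $\Gamma$ is birational to its Galois closure, which has genus $1$. So $\Gamma$ is smooth, and the claim holds.

The curve $\Gamma$ contains the points $(r_1,r_2)$ and $(r_2,r_1)$. Their difference is a nonzero section of its Jacobian over $U$ which vanishes along $r_1=r_2$. Hence it is non-torsion. By Merel, $\Gamma(k)$ is infinite outside a proper closed subset of $U$, and Proposition~\ref{smooth} applies.
\end{proof}

For b) we use auxiliary surfaces with a fiber of type IV, in the manner of Shioda's $E_6$ family \cite{Shi}. We choose them so that the coefficient of $x$ is linear in the parameter.

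\begin{proof}[Proof of Theorem~\ref{ground} b)]
Let $B=\A^4$, with coordinates $u_1,u_2,u_3,\sigma$. Define conjugates $u_4,u_5$ over $k(B)$ by $u_4+u_5=\sigma$ and $\sum_{j=1}^5u_j^2=-3$. Let $e_j$ be the elementary symmetric functions of the $u_j^2$, and let $p=u_1\cdots u_5$. Then $e_2,e_3,e_4,p$ form a transcendence basis of $k(B)$. Define $F\in k(B)[s][M]$ by
$$M\,F(M)=\prod_{j=1}^5(M-u_j^2)+(3M^2+sM+p)^2.$$
Thus $F=M^4+12M^3+\gamma M^2+\beta M+\epsilon$, where
$$\gamma=e_2+6s,\qquad \beta=s^2+6p-e_3,\qquad \epsilon=e_4+2ps.$$
The Jacobian of $y^2=F(M)$ is $y^2=x^3-\frac I3x-\frac J{27}$, with $I,J$ the usual invariants of $F$. The terms in $s^2$ cancel in
$$I=12\epsilon-36\beta+\gamma^2=12(2p+e_2)s+I|_{s=0}.$$
So the equation $I=-3aw^4$ defines a line $Z$ with coordinate $w$. Over $Z$, this Jacobian is the pull-back of $E$ by $t=-J/(27w^6)$.

\textit{The gain is $5$.} Let $P_0$ be the difference of the two points at infinity, and let $P_j=\langle u_j^2\rangle$, with ordinate $(3u_j^4+su_j^2+p)/u_j$. The coefficients $\gamma,\beta,\epsilon$ are algebraically independent, and every elliptic curve with a nonzero point arises from such a quartic. So $P_0$ is non-torsion. If some $P_j$ with $j\geq1$ were torsion, then by symmetry all the $u_j$ would be algebraic over $k(\gamma,\beta,\epsilon)$, which is impossible.

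The even sign changes of the $u_j$ fix $F$ and act on $P_0,\dots,P_5$ through distinct characters. So these six points are independent. The five points $P_0,P_1,P_2,P_3,P_4+P_5$ are rational over $Z$.

\textit{The family is moving.} Since $e_2,e_3,e_4$ vary independently, the map $(\gamma,\beta,\epsilon):B\times\A^1_s\to\A^3$ is smooth above a dense open subset of $B$. For a quartic $M^4+\gamma M^2+\beta M+\epsilon$ we have $I=12\epsilon+\gamma^2$ and $J=6\gamma I-8\gamma^3-27\beta^2$. After a translation of $M$, this shows that $(I,J):\A^3\to\A^2$ is smooth outside the locus of perfect squares, which has codimension $2$.

Hence the differentials $dI,dJ$ over $k$ are independent at every point of the affine $s$-line over $k(B)$. In particular $J\neq0$ where $I=0$, so $t$ has a pole at $w=0$. It also has a pole at $w=\infty$, since $J$ has degree $4$ in $s$. At every other point of $Z$ we have $dt\neq0$, whereas $dt$ would vanish at a ramification point above a constant.

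We conclude by Proposition~\ref{crit} a).
\end{proof}

\section{Examples}
\begin{example}
For $\nu\in\Q^\times$, take $g=M^3-M$ and $h=\nu(2M^2-1)$ in (\ref{quartic}). We obtain
$$y^2=(M+t)(M^3-M)+\nu^2,$$
which has a fiber I$_0^*$ at infinity. Here $G_b=\nu^2+bg$, so $\Gamma$ is the conic $M_1^2+M_1M_2+M_2^2=1$. By Proposition~\ref{smooth}, $\J_4$ is not thin over $\Q$.
\end{example}

\begin{example}
The surfaces $y^2=x^3+x+t$ and $y^2=x^3+tx+1$ have generic ranks $0$ and $1$. The theorem of Costa and Salgado gives non-thin sets of fibers of rank at least $3$ and $4$, respectively. For the first surface, Theorem~\ref{ground} gives rank at least $5$ over $\Q$. Over a suitable number field, Theorem~\ref{main} gives ranks at least $9$ and $8$.
\end{example}

\end{document}
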